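# Sharp weighted $L_p$-theory for SPDEs with gradient noise on cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the mixed-weight theory of Kim, Lee and Seo to equations with gradient noise, on cones that are $C^1$ or convex. The admissible weights are determined by moments of conditional survival probabilities. For constant coefficients our conditions are necessary and sufficient. On the half-space we obtain the exact range of weights, which is strictly larger than the Krylov–Lototsky range whenever the noise has a normal component.

## 1. Introduction and results

### 1.1 Setting

Let $d\ge2$ and $p\in[2,\infty)$. Let $D\subsetneq\mathbb R^d$ be a nonempty open cone with vertex $0$. We assume that $D$ is either convex or $C^1$. The latter means that $D\cap S^{d-1}$ has $C^1$ boundary and is not dense in the sphere. Put $\rho=\operatorname{dist}(\cdot,\partial D)$. We study
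$$du=(a^{ij}D_{ij}u+f)\,dt+(\sigma^{ik}D_iu+g^k)\,dw^k_t\quad\text{in }(0,T)\times D,\qquad u(0)=u_0. \tag{1}$$
The $w^k$ are independent Wiener processes relative to a filtration $(\mathcal F_t)$. The coefficients $a=a^\top$ and $\sigma$ are predictable functions of $(\omega,t)$ satisfying
$$\nu_1I\le a-\tfrac12\sigma\sigma^\top\le a\le\nu_2I,\qquad \nu_1>0.$$

A *weight* is a measurable $W>0$ such that $W(x)\asymp W(y)$ for $|x-y|\le\rho(x)/2$. Take Whitney cubes $Q$ of $D$, with sides $l_Q$ and centres $x_Q$, and an associated partition of unity $\zeta_Q$. For $\gamma\in\mathbb R$ set
$$\|f\|^p_{H^\gamma(W)}=\sum_Ql_Q^d\,W(x_Q)\,\|(\zeta_Qf)(l_Q\,\cdot)\|^p_{H^\gamma_p(\mathbb R^d)}.$$
For $\gamma\in\mathbb N_0$ this is equivalent to $\sum_{|\alpha|\le\gamma}\int_D|\rho^{|\alpha|}D^\alpha f|^pW\,dx$. Our main weight is
$$W_{\theta,\Theta}=|x|^{\theta-\Theta}\rho^{\Theta-d}.$$
By the localization principle [17, §2.4.7], $H^\gamma(W_{\theta,\Theta})$ is the space $K^\gamma_{p,\theta,\Theta}(D)$ of [1].

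Let $\mathbb X^\gamma_j$ be the space of predictable elements of $L_p(\Omega\times(0,T);H^\gamma(\rho^{jp}W))$. The space of data $F=(f,g,u_0)$ is
$$\mathbb D^\gamma=\mathbb X_1^\gamma\times\mathbb X_0^{\gamma+1}(\ell_2)\times L_p\big(\Omega,\mathcal F_0;H^{\gamma+2-2/p}(\rho^{2-p}W)\big).$$
We call (1) *well posed* if each $F\in\mathbb D^\gamma$ has a unique distributional solution $u\in\mathbb X^{\gamma+2}_{-1}$, and
$$\|u\|_{\mathbb X^{\gamma+2}_{-1}}\le C\|F\|_{\mathbb D^\gamma}.$$
For $W=W_{\theta,\Theta}$ this is solvability in the class $\mathcal K^{\gamma+2}_{p,\theta,\Theta}(D,T)$ of [1], which encodes the Dirichlet condition.

### 1.2 The best previous results

**Without gradient noise.** Kim, Lee and Seo [1, Theorems 2.19 and 2.21] prove well-posedness for $\sigma=0$, $C^2$ cones, $\gamma\ge-1$ and
$$d-1<\Theta<d-1+p,\qquad p(1-\lambda^+)<\theta<p(d-1+\lambda^-). \tag{2}$$
For non-random $a$, the $\lambda^\pm$ are the critical exponents of Kozlov and Nazarov [3]. For random $a$, both are replaced by the worst-case exponent $\lambda_c(\nu_1,\nu_2)$.

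Cioica-Licht, Lorist and Werner [4] develop an $H^\infty$-calculus for the Laplacian on $C^2$ cones and wedges, which also gives mixed norms. Seo [5] treats deterministic equations on rougher domains, including convex ones.

**With gradient noise.** Suppose $\sigma\sigma^\top\le2\kappa a$ with $\kappa<1$. On the half-space, Krylov and Lototsky [6] prove well-posedness for $\theta=\Theta$ and
$$d-1+p-\frac{p}{1+(p-1)\kappa}<\Theta<d-1+p. \tag{3}$$
Kim treats $C^1$ domains [7], and bounded domains with a Hardy inequality for $\theta=\Theta$ close to $d-2+p$ [8].

Krylov [9] showed that gradient noise lowers boundary regularity; see also [16]. Ledger [10] found the sharp weighted $L_2$-regularity for the homogeneous constant-coefficient equation on the half-line. Kim and Ryu, in the remark following the main theorem of [11] (October 2026), record the sharp range in (3) as an open problem.

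### 1.3 New results

Let $\mathcal N$ be the set of normals $(x-\xi)/|x-\xi|$, where $x\in D$ and $\xi\ne0$ is a boundary point nearest to $x$. Fix $\kappa\in[0,1)$ such that
$$|\sigma^\top n|^2\le2\kappa\,an\cdot n\qquad\text{for all }n\in\mathcal N\text{ and all }(\omega,t). \tag{4}$$
The value $\kappa=1-\nu_1/\nu_2$ always works.

**The boundary exponent.** Let $B^0,B^1$ be independent real Brownian motions. Define $\beta_p(\kappa)$ as the supremum of all $\beta$ for which
$$\mathbb E\Big[\mathbb P\big(z+\sqrt\kappa B^0_t+\sqrt{1-\kappa}B^1_t>0\ \ \forall t\le1\,\big|\,B^0\big)^p\Big]\le Cz^\beta\qquad(0<z\le1).$$
The reflection principle and Jensen's inequality give $1\le\beta_p(\kappa)\le p=\beta_p(0)$.

**The vertex exponents.** Let $B$ be a $d$-dimensional Brownian motion on an auxiliary space $(\Omega',\mathbb P')$. Put
$$M_t=\int_0^t\sigma\,dw,\qquad Z_t=M_t+\int_0^t(2a-\sigma\sigma^\top)^{1/2}dB.$$
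Define the random, mutually adjoint operators
$$P_{t,s}\varphi(x)=\mathbb E'\big[\varphi(x+Z_t-Z_s);\ x+Z_t-Z_v\in D\ \ \forall v\in[s,t]\big],$$
$$P^*_{t,s}\varphi(y)=\mathbb E'\big[\varphi(y+Z_s-Z_t);\ y+Z_s-Z_v\in D\ \ \forall v\in[s,t]\big].$$
Write $q_{t,s}=P_{t,s}1$, $q^*_{t,s}=P^*_{t,s}1$ and $\mathbb E_s=\mathbb E[\,\cdot\,|\mathcal F_s]$. Set
$$U_R(x)=\sup_{s\ge0}\Big\|\mathbb E_s\frac1{R^2}\int_{s+R^2}^{s+2R^2}q_{t,s}(x)^p\,dt\Big\|_\infty,\qquad V_{m,R}(x)=\sup_{s\ge0}\big\|\mathbb E_s\,q^*_{s+R^2,s}(x)^m\big\|_\infty .$$
Let $\Lambda_p^+$ be the supremum of all $\Lambda\ge0$ such that $U_R(x)\le C(|x|/R)^\Lambda$ for all $x,R$. Define $\Lambda_m^-$ in the same way from $V_{m,R}$.

**Theorem A.** *Suppose that*
$$d-1+p-\beta_p(\kappa)<\Theta<d-1+p, \tag{5}$$
$$p-\Lambda_p^+<\theta<p(d-1)+\min\{p\Lambda_1^-,\ \Lambda_p^-+2p-2\}. \tag{6}$$
*Then (1) is well posed for $W_{\theta,\Theta}$, for every $\gamma\in\mathbb R$ and $T\le\infty$, with a constant independent of $T$.*

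**Theorem B.** *Let $D$ be connected, let $a,\sigma$ be constant, and let $\kappa$ be the least number satisfying (4). If (1) is well posed for $W_{\theta,\Theta}$, for some $\gamma$ and some $T<\infty$, then (5) and (6) hold.*

**Proposition C.**

1. *If $\sigma=0$ and $D$ is $C^2$, then $\Lambda_p^+\ge p\lambda^+$ and $\Lambda_m^-\ge m\lambda^-$.*
2. *On the quadrant there is a non-random $a(t)$, with $\sigma=0$, for which $\Lambda_p^+\ge p\lambda^++2$.*
3. *If $D$ is convex, then $\Lambda_p^+\ge\beta_p(\kappa)$ and $\Lambda_1^-\ge1$. Hence (6) holds whenever $p-\beta_p(\kappa)<\theta<pd$.*
4. *Let $D$ be connected and $a,\sigma$ constant. Write $\Lambda_m=\Lambda_m^-$. Then $\Lambda_p^+=\Lambda_p$. For $m\in\mathbb N$, let $\Sigma_m$ be the $md\times md$ matrix with diagonal blocks $2a$ and off-diagonal blocks $\sigma\sigma^\top$. Let $E_m$ be the first Dirichlet eigenvalue of $\Sigma_m^{-1/2}D^m\cap S^{md-1}$. Then*
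$$\Lambda_m=\sqrt{(md/2-1)^2+E_m}-(md/2-1).$$
*The same formula with $d=1$, $D=(0,\infty)$, $2a=1$, $\sigma\sigma^\top=\kappa$ gives $\beta_m(\kappa)$ for $m\ge2$. In particular $\beta_2(\kappa)=\pi/\arccos(-\kappa)$.*
5. *For all $p\ge2$ and $0<\kappa<1$, we have $\beta_p(\kappa)>p/(1+(p-1)\kappa)$.*

By part 1, Theorem A contains both main cone theorems of [1]. By part 2, it can enlarge (2) even when $\sigma=0$, so (2) is not sharp for every operator. Parts 3–5 and the two theorems give the following.

**Corollary D.** *On a half-space, with weight $\rho^{\Theta-d}$, equation (1) is well posed whenever (4) and (5) hold. For constant coefficients and the least $\kappa$, condition (5) is also necessary. For every $p\ge2$ and $0<\kappa<1$, this range strictly contains (3). For $p=2$ it is*
$$d+1-\frac{\pi}{\arccos(-\kappa)}<\Theta<d+1.$$

Both terms in the minimum in (6) matter. Take $D=(0,\infty)^3$, $a=I/2$, $\sigma\sigma^\top=\kappa I$ and $p=2$. The coordinates are independent, so $\Lambda_1=3$ and $\Lambda_2=3\beta_2(\kappa)$. The exact vertex range is
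$$2-3\beta_2(\kappa)<\theta<\min\{10,\ 6+3\beta_2(\kappa)\},$$
and the second term is the smaller one exactly when $\kappa>1/\sqrt2$.

The vertex range stated for the Laplacian in [4] extends below $p(1-\lambda^+)$. In the spaces used here solvability fails there, by Theorem B; compare Krylov's example in [8]. We do not use [4].

We do not treat mixed norms or $x$-dependent coefficients, and we claim necessity only for constant coefficients. Localization follows [6, 8]. Conditional Feynman–Kac representations appear in boundary problems in [9, 10, 16], and the use of two correlated copies for second moments is Ledger's. A related quenched exponent is studied in [15].

## 2. Reduction to a positive operator

**Lemma 1.** *Let $W$ be any weight and $\gamma,\gamma',N\in\mathbb R$. The following hold with constants independent of $T$.*

(a) *If $u\in\mathbb X^{\gamma'}_{-1}$ solves (1) with data $F\in\mathbb D^\gamma$, then $\|u\|_{\mathbb X^{\gamma+2}_{-1}}\le C(\|u\|_{\mathbb X^{\gamma'}_{-1}}+\|F\|_{\mathbb D^\gamma})$.*

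(b) *For $F=(f,g,u_0)\in\mathbb D^\gamma$ there are $v,\tilde f$ such that $v$ solves (1) with data $(f-\tilde f,g,u_0)$ and*
$$\|v\|_{\mathbb X^{\gamma+2}_{-1}}+\|\tilde f\|_{\mathbb X_1^N}\le C\|F\|_{\mathbb D^\gamma}.$$
*The same $v,\tilde f$ can be used for finitely many given weights.*

(c) *Let $\chi_j$ be partial sums exhausting $\sum_Q\zeta_Q$. If $u\in\mathbb X^{\gamma+2}_{-1}$ has data $F\in\mathbb D^\gamma$, then $\chi_ju\to u$, and the data of $\chi_ju$ tend to $F$.*

*Proof.* On $\mathbb R^d$, write $\mathbb H^\gamma$ for predictable $L_p(\Omega\times(0,T);H_p^\gamma)$, and put
$$[F]=\|f\|_{\mathbb H^\gamma}+\|g\|_{\mathbb H^{\gamma+1}(\ell_2)}+\|u_0\|_{L_p(\Omega;H_p^{\gamma+2-2/p})}.$$
We use Krylov's whole-space theorem [12, Theorems 4.10 and 5.1], in the form of [8, Lemma 3.1]. The equation is uniquely solvable on finite time intervals, and every solution $v\in\mathbb H^{\gamma+1}$ satisfies
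$$\|v\|_{\mathbb H^{\gamma+2}}\le C(\|v\|_{\mathbb H^{\gamma+1}}+[F]), \tag{7}$$
with $C$ independent of $T$.

(a) Apply (7) to $\zeta_Qu$, rescaled parabolically by $l_Q$. The commutators are controlled by local $\mathbb H^{\gamma+1}$ norms of $u$. Summing $p$-th powers with the factors $l_Q^{d+2-p}W(x_Q)$ proves the case $\gamma'=\gamma+1$. Iteration gives the general case.

(b) Add $-\lambda v\,dt$ to the whole-space equation. Itô's formula for $\|(1-\Delta)^{(\gamma+1)/2}v\|_{L_p}^p$, parabolicity and Young's inequality give
$$\lambda\|v\|_{\mathbb H^{\gamma+1}}^p\le C\big(\|v\|_{\mathbb H^{\gamma+1}}^p+[F]^p\big).$$
For large $\lambda$ it follows that $\|v\|_{\mathbb H^{\gamma+1}}\le C\lambda^{-1/p}[F]$. By (7), also $\|v\|_{\mathbb H^{\gamma+2}}\le C_\lambda[F]$.

Let $v_Q$ solve the whole-space equation with damping $\lambda l_Q^{-2}$ and data $\zeta_QF$. Let $\eta_Q\in C_c^\infty(D)$ be a Whitney cutoff equal to $1$ on $\operatorname{supp}\zeta_Q$. Then $\sum_Q\eta_Qv_Q$ solves (1) with data $F-\mathcal EF-(\mathcal RF,0,0)$, where
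$$\mathcal EF=\sum_Q\big(2a\nabla\eta_Q\cdot\nabla v_Q+v_Qa^{ij}D_{ij}\eta_Q,\ v_Q\sigma^\top\nabla\eta_Q,\ 0\big),\qquad \mathcal RF=\lambda\sum_Ql_Q^{-2}\eta_Qv_Q.$$
Rescaling and summing shows that $\|\mathcal E\|_{\mathbb D^\gamma\to\mathbb D^\gamma}\le C\lambda^{-1/p}$ and that $\mathcal R:\mathbb D^\gamma\to\mathbb X_1^{\gamma+2}$ is bounded.

Choose $\lambda$ so that $\|\mathcal E\|\le1/2$ for all the given weights, and apply the construction to $\sum_{j\ge0}\mathcal E^jF$. This proves (b) for $N=\gamma+2$. Repeating it with the data $(\tilde f,0,0)$ gives any $N$.

(c) Multiplication by $\chi_j$ converges strongly to the identity on each space involved. ∎

For fixed $\omega$, the process $Z$ is Gaussian with independent increments. Hence
$$P_{t,s}=P_{t,v}P_{v,s},\qquad \|P_{t,s}\|_{L_1\to L_\infty}\le C(t-s)^{-d/2}.$$
Define
$$\mathcal Gf(t)=\int_0^tP_{t,s}f(s)\,ds.$$
We say that *$\mathcal G$ is bounded for $W$* if it maps $\mathbb X_1^0$ boundedly to $\mathbb X^0_{-1}$. A *test source* is a bounded predictable $f$ supported in a compact subset of $(0,\infty)\times D$.

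**Proposition 2.** *If $\mathcal G$ is bounded for $W$, then (1) is well posed for $W$ and every $\gamma$. The solution with data $(f,0,0)$, $f\in\mathbb X^0_1$, is $\mathcal Gf$.*

*Proof. Existence.* Let $\zeta\in C_c^\infty(D)$. Apply Itô's formula to $\zeta(y+Z_s-Z_t)$, stopped on leaving $D$, and take $\mathbb E'$:
$$P^*_{t,s}\zeta=\zeta+\int_s^tP^*_{v,s}(a^{ij}D_{ij}\zeta)\,dv-\int_s^tP^*_{v,s}(\sigma^{ik}D_i\zeta)\,dw^k_v.$$
By stochastic Fubini, $\mathcal Gf$ solves (1) with data $(f,0,0)$ for every test source. By density this holds for all $f\in\mathbb X_1^0$. For general data take $u=v+\mathcal G\tilde f$ from Lemma 1(b), and use Lemma 1(a).

*Uniqueness.* Let $u$ have zero data, and fix an integer $N>d+2$. By Lemma 1(a) and (c), $\chi_ju\to u$ and the data $F_j$ of $\chi_ju$ tend to zero in $\mathbb D^N$.

Each $F_j$ has compact support in $D$. Apply Lemma 1(b) to it, for both $W$ and $\rho^J+\rho^{-J}$ with $J$ large, to get $v_j$ and $\tilde f_j$. Because of the second weight, the zero extensions of $z=\chi_ju-v_j$ and $\tilde f_j$ belong to $\mathbb H^N$. By Lemma 1(c), $z$ solves the whole-space equation with data $(\tilde f_j,0,0)$.

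By the Itô–Wentzell formula, $z(t,x-M_t)$ solves pathwise a parabolic equation with matrix $a-\frac12\sigma\sigma^\top$. Therefore
$$z(t,x)=\mathbb E'\int_0^t\tilde f_j(s,x+Z_t-Z_s)\,ds.$$
This function is continuous and vanishes outside $D$. For fixed $\omega$, apply the strong Markov property to $v\mapsto x+Z_t-Z_{t-v}$ at its exit from $D$. This gives $z=\mathcal G\tilde f_j$. Hence $\|\chi_ju\|_{\mathbb X_{-1}^0}\le C\|F_j\|_{\mathbb D^N}\to0$. ∎

## 3. Survival estimates

Write $\Lambda\prec\Lambda_0$ if $0\le\Lambda<\Lambda_0$ or $\Lambda=0$. The number $\varepsilon>0$ may be taken arbitrarily small.

On an interval $[s,t]$ of length at most $CL^2$, the symbol $\Xi$ denotes a random variable of the form $C(1+|M_t-M_s|/L)^C$. All its $\mathbb E_s$-moments are bounded. Hence
$$\mathbb E_s[\Xi X^{1-\varepsilon}]\le C(\mathbb E_sX)^{1-\varepsilon}\qquad(X\ge0).$$

If $h>0$ and $h(x+z)\le(1+|z|/L)^Nh(x)$ for all $x,z$, then Hölder's inequality under $\mathbb P'$ gives
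$$P_{t,s}h\le\Xi\,q_{t,s}^{1-\varepsilon}h,\qquad q_{t,s}\le\Xi\,(P_{t,s}h/h)^{1-\varepsilon}. \tag{8}$$
The same inequalities hold for $P^*$ and $q^*$.

We use two geometric facts. Both are immediate from convexity, or from homogeneity and the uniform $C^1$ property on the unit sphere.

**(F)** For each $K$ there is $\eta>0$ such that, if $\rho(x)\le\eta|x|$, then for some $n\in\mathcal N$
$$D\cap B(x,K\rho(x))\subset\{y:(y-x)\cdot n>-2\rho(x)\}.$$

**(V)** For dyadic $r\le\ell$, let $E_{r,\ell}=\{x\in D: r\le\rho(x)<2r,\ \ell\le|x|<2\ell\}$. For every cube $Q$ of side $R$,
$$|E_{r,\ell}\cap Q|\le C(r\wedge R)(\ell\wedge R)^{d-1}.$$

**Lemma 3.** *Define $U,V$ with $D$ replaced by a half-space with inner normal $n\in\mathcal N$. At distance $z$ from its boundary,*
$$U_L\le C(z/L)^\beta\quad(0<\beta<\beta_p(\kappa)),\qquad V_{1,L}\le Cz/L.$$

*Proof.* Put $\alpha=2an\cdot n\in[2\nu_1,2\nu_2]$ and $A_t=\int_s^t\alpha$. On $\Omega\times\Omega'$, the process $n\cdot(Z_t-Z_s)$ is a continuous martingale with bracket $A_t$. A time change and the reflection principle give the bound on $V_{1,L}$.

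Let $B',B''$ be independent auxiliary Brownian motions. By (4), for fixed $\omega$ the same process has the law of $\widetilde M_t+\sqrt{1-\kappa}\,B''_{A_t}$, where
$$\widetilde M_t=n\cdot(M_t-M_s)+\int_s^t(\kappa\alpha-|\sigma^\top n|^2)^{1/2}dB'.$$
The martingale $\widetilde M$ has bracket $\kappa A_t$. Thus $\widetilde M_t=\sqrt\kappa B^0_{A_t}$ for a Brownian motion $B^0$ independent of $\mathcal F_s$ and of $B''$. Set
$$\pi(\tau)=\mathbb P\big(z+\sqrt\kappa(B^0_\tau-B^0_v)+\sqrt{1-\kappa}(B''_\tau-B''_v)>0\ \ \forall v\le\tau\,\big|\,B^0\big).$$
Jensen's inequality in $B'$ and the substitution $\tau=A_t$ give
$$\mathbb E_s\int_{s+L^2}^{s+2L^2}q_{t,s}^p\,dt\le\frac1{2\nu_1}\int_{2\nu_1L^2}^{4\nu_2L^2}\mathbb E\,\pi(\tau)^p\,d\tau.$$
By time reversal and scaling, $\mathbb E\,\pi(\tau)^p\le C(z/\sqrt\tau)^\beta$. ∎

Define
$$\Phi_R^{\beta,\Lambda}(x)=\Big(\frac{\rho(x)\wedge R}{|x|\wedge R}\Big)^\beta\Big(\frac{|x|\wedge R}{R}\Big)^\Lambda.$$

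**Lemma 4.** *If $0<\beta<\beta_p(\kappa)$ and $\Lambda\prec\Lambda_p^+$, then $U_R\le C\Phi_R^{\beta,\Lambda}$. If $0<b<1$ and $\mu\prec\Lambda_1^-$, then $V_{1,R}\le C\Phi_R^{b,\mu}$.*

*Proof. Step 1: concatenation.* Let $k_L(z)=L^{-d}(1+|z|/L)^{-N}$ with $N$ large, and let $2L^2\le t-\tau\le3L^2$. By the composition law, the kernel of $P_{t,\tau}$ is at most $CL^{-d}q_{t,\tau+L^2}(x)$. It is also at most the Gaussian density of $x+Z_t-Z_\tau$. A geometric mean gives
$$P_{t,\tau}\varphi\le\Xi\,q_{t,\tau+L^2}^{1-\varepsilon}\,(k_L*\varphi)\qquad(\varphi\ge0).$$
For $L\le R/4$ and $t\in[s+R^2,s+2R^2]$, it follows that
$$q_{t,s}^p\le\Xi\,q_{t,\tau+L^2}^{(1-\varepsilon)p}\,(k_L*q_{\tau,s}^p).$$
Average over $\tau\in[t-3L^2,t-2L^2]$ and integrate in $t$. Exchange the two integrals and condition on $\mathcal F_\tau$. The variable $\tau$ lies in $[s+R^2/4,s+2R^2]$. Cover this by seven intervals of length $R^2/4$, and use that $q_{\tau,s}$ increases with $s$. We obtain
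$$U_R\le C\,U_L^{1-\varepsilon}\,(k_L*U_{R/2}). \tag{9}$$
Here $U_{R/2}$ is extended by zero, and it is lower semicontinuous by Fatou's lemma.

The same inequality holds for $V_1$. To see this, write $q^*_{s+R^2,s}=P^*_{s+2L^2,s}\,q^*_{s+R^2,s+2L^2}$, use the corresponding bound on the adjoint kernel, and condition on $\mathcal F_{s+2L^2}$.

*Step 2: one flat step.* Choose $\beta'<\beta_p(\kappa)$ and $\varepsilon$ with $(1-\varepsilon)\beta'>\beta$. Given $K\ge1$, take $\eta\le1/(4K)$ from (F) applied with $K^2$. Suppose $\rho(x)\le\eta(|x|\wedge R)$, and put $L=K\rho(x)$.

A surviving path either stays in the half-space given by (F), or moves a distance $KL$ in time $2L^2$. The second event has conditional probability at most $Ce^{-cK^2}$. By Lemma 3,
$$U_L(x)\le CK^{-\beta'},\qquad V_{1,L}(x)\le CK^{-1}, \tag{10}$$
with $C$ independent of $K$.

*Step 3: absorption.* For $0<\delta<1$, let $\Phi_{R,\delta}$ be $\Phi_R^{\beta,\Lambda}$ with $\delta$ added inside its first bracket. By the definition of $\Lambda_p^+$,
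$$S_\delta=\sup_{x,R}U_R(x)/\Phi_{R,\delta}(x)<\infty.$$
If $\rho(x)>\eta(|x|\wedge R)$, the ratio is at most a constant $C_\eta$ independent of $\delta$.

Otherwise take $L$ as in Step 2, and put $z=1+|x-y|/L$. Then $\rho(y)\le Kz\rho(x)$ and $|y|\le z|x|$. If $|x-y|\le|x|/2$, we have $|y|\asymp|x|$. If not, we have $Kz\rho(x)\ge|x|/2$. In both cases
$$\Phi_{R/2,\delta}(y)\le CK^\beta z^{\beta+\Lambda}\Phi_{R,\delta}(x).$$
With $N>d+\beta+\Lambda$, inequalities (9) and (10) give
$$U_R(x)\le CK^{\beta-(1-\varepsilon)\beta'}S_\delta\,\Phi_{R,\delta}(x).$$
For large $K$ we conclude that $S_\delta\le\max(C_\eta,S_\delta/2)$. Now let $\delta\to0$. The proof for $V_1$ is identical, with $(b,1,\mu)$ in place of $(\beta,\beta',\Lambda)$. ∎

## 4. Proof of Theorem A

In this section $R,L,r,\ell$ are dyadic, $p'=p/(p-1)$, and sources vanish at negative times.

The next lemma is the key estimate. Mass emitted at many different times survives at a rate governed by the first moment, provided the $p$-th moment is not too large.

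**Lemma 5.** *Let $0<b<1$, $\mu\prec\Lambda_1^-$ and $\Lambda'\prec\Lambda_p^-$, with $p\mu<\Lambda'+2p-2$. Let $f\ge0$ be predictable and supported in $E_{r,\ell}$. Put*
$$m(s)=\int_Df(s,y)\,dy,\qquad h_R(x)=\Big(1+\frac{|x|}{R\vee\ell}\Big)^{\Lambda'/p},$$
$$Y_R(t)=\int_{t-4R^2}^{t-R^2}(P_{t,s}f(s),h_R)\,ds,\qquad \Psi(R)=\Big(\frac{r\wedge R}{\ell\wedge R}\Big)^b\Big(\frac{\ell\wedge R}R\Big)^\mu.$$
*Then $\|Y_R\|\le CR^2\Psi(R)\|m\|$ in $L_p(\Omega\times\mathbb R_+)$, with $C$ independent of $r,\ell,R$.*

*Proof.* Normalize $\|m\|=1$ and put $A(s,t)=(P_{t,s}f(s),h_R)$. The chain rule and a dyadic decomposition of the earlier emission times give
$$Y_R(t)^p\le p\int_{t-4R^2}^{t-R^2}A(s,t)\Big(\sum_{L\le R}A_L(s,t)\Big)^{p-1}ds, \tag{11}$$
where
$$A_L(s,t)=(P_{t,s}v_L(s),h_R),\qquad v_L(s)=\int_{s-4L^2}^{s-L^2}P_{s,s'}f(s')\,ds'.$$
Note that $v_L(s)$ is $\mathcal F_s$-measurable and $(v_L(s),h_L)=Y_L(s)$.

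Let $s_1=s+L^2/2$ and $\chi=(L\vee\ell)/(R\vee\ell)$. Since $t-s_1\ge R^2/2$, inequality (8) and the definition of $\Lambda_p^-$ give
$$\big(\mathbb E_{s_1}(P^*_{t,s_1}h_R(y))^p\big)^{1/p}\le C\Big(1\wedge\frac{|y|}R\Big)^{\Lambda'/p}h_R(y)\le C\chi^{\Lambda'/p}h_L(y).$$
The last inequality is trivial for $R\le\ell$. For $R>\ell$, the middle expression is at most $C(|y|/R)^{\Lambda'/p}$, which gives it again.

By the conditional Hölder and Minkowski inequalities,
$$\mathbb E_{s_1}[AA_L^{p-1}]\le C\chi^{\Lambda'}(P_{s_1,s}f(s),h_L)\,(P_{s_1,s}v_L(s),h_L)^{p-1}.$$
Apply (8) to both factors. In the first use $h_L\le C$ on $E_{r,\ell}$, and in the second use $q^*\le1$. The right side is then at most
$$\Xi\,\chi^{\Lambda'}\big(f(s),(q^*_{s_1,s})^{1-\varepsilon}\big)\,Y_L(s)^{p-1}.$$
Lemma 4, with the exponents $b/(1-\varepsilon)$ and $\mu/(1-\varepsilon)$, now yields
$$\mathbb E_s[AA_L^{p-1}]\le C\chi^{\Lambda'}\Psi(L)\,m(s)\,Y_L(s)^{p-1}.$$

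Integrate (11). Use Minkowski's inequality in $L_{p-1}(A\,ds\,dt\,d\mathbb P)$, and then Hölder's inequality:
$$\|Y_R\|^{p'}\le C\sum_{L\le R}\big(R^2\chi^{\Lambda'}\Psi(L)\big)^{1/(p-1)}\|Y_L\|.$$
With $y_R=\|Y_R\|/(R^2\Psi(R))$ and $I(L)=L^{2p-2}(L\vee\ell)^{\Lambda'}\Psi(L)^p$, this reads
$$y_R^{p'}\le C\sum_{L\le R}\big(I(L)/I(R)\big)^{1/(p-1)}y_L.$$
On $(0,r]$, $[r,\ell]$ and $[\ell,\infty)$, the continuous function $I$ is a multiple of a power of $L$. The respective exponents are
$$2p-2,\qquad 2p-2-pb,\qquad 2p-2+\Lambda'-p\mu.$$
All three are positive, so $y_R^{p'}\le C\sup_{L\le R}y_L$.

Finally, (8) gives $\|Y_R\|\le CR^2$, and $\Psi$ is positive and nonincreasing. Thus $S=\sup_{R\le R_0}y_R$ is finite for each $R_0$. The inequality $S^{p'}\le CS$ bounds it independently of $R_0$. ∎

**Proposition 6.** *Under (5) and (6), $\mathcal G$ is bounded for $W_{\theta,\Theta}$, uniformly in $T$. If $T<\infty$, it is also bounded for $(1+|x|)^JW_{\theta,\Theta}$, for every $J\in\mathbb R$.*

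*Proof.* By (5) and (6), we can choose $\beta,\Lambda,b,\mu,\Lambda'$ as in Lemmas 4 and 5 so that the following four numbers are positive:
$$\frac{\beta+1+\Theta-d}p-1,\qquad\frac{\Lambda+\theta}p-1,\qquad b-\frac{\Theta-d+1}p,\qquad\mu+d-1-\frac\theta p. \tag{12}$$
Write $\mathcal G=\sum_R\mathcal G_R$, where $\mathcal G_Rf(t)=\int_{t-16R^2}^{t-4R^2}P_{t,s}f(s)\,ds$.

Fix $R$. A *cell* is the intersection of some $E_{r,\ell}$ with a cube of the grid $R\mathbb Z^d$. Each function $\Phi_R$ is comparable to a constant on a cell $E$, and (V) says that $|E|\le CR^d\Phi_R^{1,d}(E)$. Let $E,E'$ be cells with boundary scales $r,r'$.

*Two bounds for a block.* Let $f\ge0$ be supported in $E'$. For $\tau\in[t-3R^2,t-2R^2]$, factor $P_{t,s}=P_{t,\tau+R^2}P_{\tau+R^2,\tau}P_{\tau,s}$. This gives
$$\mathcal G_Rf(t,x)\le CR^{-d}q_{t,\tau+R^2}(x)\,(Y_R+Y_{2R})(\tau).$$
Take $p$-th powers, average in $\tau$, integrate in $t$, and condition on $\mathcal F_{\tau+R^2}$:
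$$\mathbb E\int\mathcal G_Rf(t,x)^p\,dt\le CR^{-dp}U_R(x)\,\|Y_R+Y_{2R}\|^p.$$
Now use Lemmas 4 and 5 and $\|m\|\le|E'|^{1/p'}\|f\|_{L_p}$. On unweighted predictable $L_p$ we get
$$\|1_E\mathcal G_R1_{E'}\|\le CR^2\,\Phi_R^{(\beta+1)/p,\,(\Lambda+d)/p}(E)\ \Phi_R^{b+1/p',\,\mu+d/p'}(E'). \tag{13}$$
Also $\|1_EP_{t,s}1_{E'}\|_{L_p\to L_p}\le\mathbb P'(|Z_t-Z_s|\ge\operatorname{dist}(E,E'))$. Conditioning on $\mathcal F_s$ gives, for every $N$,
$$\|1_E\mathcal G_R1_{E'}\|\le C_NR^2\big(1+\operatorname{dist}(E,E')/R\big)^{-N}. \tag{14}$$

*Inserting the weights.* We have
$$W_{\theta,\Theta}^{1/p}=\Phi_R^{(\Theta-d)/p,\,(\theta-d)/p}\,\omega_R,\qquad R/\rho=\Phi_R^{-1,-1}\min(1,R/\rho),$$
where $\omega_R=(|x|\vee R)^{(\theta-\Theta)/p}(\rho\vee R)^{(\Theta-d)/p}$. This factor satisfies
$$\omega_R(x)/\omega_R(y)\le C(1+|x-y|/R)^{N_0}. \tag{15}$$
When (13) is converted into a bound from $\mathbb X^0_1$ to $\mathbb X^0_{-1}$, its four exponents become the numbers (12). Take a geometric mean with (14), giving (14) a small weight and choosing $N$ large. For some $\varepsilon>0$, with $\phi(t)=\min(t,1/t)^\varepsilon$, we obtain
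$$\|1_E\mathcal G_R1_{E'}\|_{\mathbb X_1^0\to\mathbb X_{-1}^0}\le C\phi(r/R)^2\phi(r'/R)^2\big(1+\operatorname{dist}(E,E')/R\big)^{-d-1}.$$

*Summation.* Each grid cube contains at most $C(1+\log_+(R/r))$ cells of boundary scale $r$. Schur's test therefore gives
$$\|1_{\{r\le\rho<2r\}}\,\mathcal G_R\,1_{\{r'\le\rho<2r'\}}\|_{\mathbb X_1^0\to\mathbb X_{-1}^0}\le C\phi(r/R)\phi(r'/R).$$
The matrix with entries $\sum_R\phi(r/R)\phi(r'/R)$ has bounded row and column sums. A second Schur test proves the first assertion.

If $T<\infty$, only $R\le\sqrt T$ contribute. For these $R$, the factor $(1+|x|)^{J/p}\omega_R$ also satisfies (15), which proves the second assertion. ∎

Theorem A follows from Propositions 2 and 6.

## 5. Proof of Proposition C

**Part 1.** When $\sigma=0$, the kernel of $P_{t,s}$ is the Dirichlet Green function. For $0<\mu^\pm<\lambda^\pm$, the estimate of [2], stated in [1, Lemma 3.3], bounds it by
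$$C(t-s)^{-d/2}\Big(1\wedge\frac{|x|}{\sqrt{t-s}}\Big)^{\mu^+}\Big(1\wedge\frac{|y|}{\sqrt{t-s}}\Big)^{\mu^-}e^{-c|x-y|^2/(t-s)},$$
uniformly in $\omega$. Integration gives
$$q_{t,s}(x)\le C(|x|/\sqrt{t-s})^{\mu^+},\qquad q^*_{t,s}(y)\le C(|y|/\sqrt{t-s})^{\mu^-}, \tag{16}$$
which proves the claim.

**Part 3.** A convex cone lies in $\{x\cdot n>0\}$ for each $n\in\mathcal N$. Apply Lemma 3.

**Part 4.** For constant coefficients, time reversal and symmetry give
$$\Pi_m(x,t):=\mathbb E\,q_{t,0}(x)^m=\mathbb E\,q^*_{t,0}(x)^m.$$
This function decreases in $t$ and depends only on $x/\sqrt t$. Hence $\Lambda_p^+=\Lambda_p$.

For integer $m$, use $m$ independent copies of $B$ and the same $w$. Then $\Pi_m(x,t)$ is the survival probability in $D^m$ of a Brownian motion with covariance $\Sigma_m$, started at $(x,\dots,x)$.

The survival exponent of a cone is classical [14]. We recall an argument that we use again below. Let $\lambda$ be the claimed exponent, and let $h$ be the positive Dirichlet harmonic function of degree $\lambda$ on $\Sigma_m^{-1/2}D^m$. Let $S_\tau$ be the semigroup of the Ornstein–Uhlenbeck process $e^{-\tau/2}(z+B_{e^\tau-1})$, killed on leaving this cone.

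The semigroup is symmetric in Gaussian $L_2$, and $S_\tau h=e^{-\lambda\tau/2}h$. Since $h>0$, its norm is $e^{-\lambda\tau/2}$. For bounded $z$ and $\tau\ge1$ we therefore have
$$S_\tau1(z)\le C\|S_{\tau-1}1\|_2\le Ce^{-\lambda\tau/2}.$$
Conversely, Hölder's inequality gives $e^{-\lambda\tau/2}h(z)\le C(S_\tau1(z))^{1-\varepsilon}$. So the exponent is $\lambda$.

For $\beta_2$, the transformed cone is a planar wedge of angle $\arccos(-\kappa)$.

**Part 5.** Put $r=1+(p-1)\kappa>1$. On Wiener space let
$$\Gamma F(B^0)=\mathbb E\big[F(\sqrt\kappa B^0+\sqrt{1-\kappa}B^1)\,\big|\,B^0\big].$$
Nelson's hypercontractivity theorem [13] states that $\|\Gamma F\|_p\le\|F\|_r$, here and on any Gaussian space. Applied to the survival event, it gives exactly the exponent $p/r$ in (3). We improve on it once per time scale.

First, if $0<\mathbb P(A)<1$, then
$$\|\Gamma1_A\|_p^r<\mathbb P(A). \tag{17}$$
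Indeed, $\Gamma$ strictly decreases variance, so $\Gamma1_A$ is not an indicator. Hence $\mathbb E[(\Gamma1_A)^{p-1}\Gamma1_{A^c}]>0$. Replacing $1_A$ by $1_A+\delta1_{A^c}$ thus increases the left side of Nelson's inequality at order $\delta$, and the right side only by $O(\delta^r)$. So equality cannot hold for $1_A$.

Let $A_k$ be the event that $1+B$ stays positive up to time $e^k-1$, where $B$ is now one-dimensional. Decompose the path into the skeleton $y_j=e^{-j/2}(1+B_{e^j-1})$ and the independent bridges between these times. The operator $\Gamma$ is a tensor product for this decomposition.

Given the skeleton, $1_{A_k}$ is a product of indicators of bridge events $A(y_{j-1},y_j)$. By scaling, these have the same form for every $j$. Put $\phi(y,y')=\|\Gamma1_{A(y,y')}\|_p^r$. Take the $L_p$ norm in the bridges, and then use Minkowski's and Nelson's inequalities in the skeleton:
$$\|\Gamma1_{A_k}\|_p^r\le\mathbb E\prod_{j=1}^k\phi(y_{j-1},y_j)=(\widetilde S^k1)(1).$$
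Here the kernel of $\widetilde S$ is the Ornstein–Uhlenbeck transition kernel multiplied by $\phi$.

By (17), on $(0,\infty)^2$ this kernel is strictly smaller than the kernel of the killed operator $S_1$ for the half-line. The latter has norm $e^{-1/2}$ in Gaussian $L_2$. The operator $\widetilde S$ is Hilbert–Schmidt, so its norm is attained at a pair of nonnegative functions. Hence $\|\widetilde S\|<e^{-1/2}$.

It follows that $\|\Gamma1_{A_k}\|_p^r\le Ce^{-(1+\delta)k/2}$ for some $\delta>0$. By scaling, $\beta_p(\kappa)\ge(1+\delta)p/r$.

**Part 2.** On $D=(0,\infty)^2$ take, for $0<\tau<1$,
$$A_1=\begin{pmatrix}4&-2\tau\\-2\tau&1\end{pmatrix},\qquad A_2=\begin{pmatrix}1&-2\tau\\-2\tau&4\end{pmatrix}.$$
Both have survival exponent $\lambda_0=\pi/\arccos\tau$. Their mean $\bar A$ has eigenvalues in $[1/2,9/2]$.

Divide each interval $[1-4^{j+1},1-4^j)$, $j\in\mathbb Z$, into $2N$ equal parts. Let $a$ alternate between $A_1$ and $A_2$ on these parts, in the same way for every $j$. Put $a=A_1$ for $t\ge1$.

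*An upper bound for $\lambda^+$.* Let $\mathbf e=(1,1)$. Consider the event that a path on $[1,4]$, started at $0$, stays at distance less than $1/4$ from $v\mapsto(v-1)\mathbf e/3$. For Brownian motion with covariance $2\bar A$ its probability is at least $2c_0$, with $c_0>0$ independent of $\tau$. Fix $\tau$ so that $\lambda_0>1+\log_2(1/c_0)$.

Put $X_v=Z_1-Z_{1-v}$. For $j<0$, the processes $2^{-j}(X_{4^jv}-X_{4^j})$, $v\in[1,4]$, are independent and have the same law. As $N\to\infty$ this law converges weakly to that of the Brownian motion above. Fix $N$ so that the event has probability at least $c_0$.

On this event, a path within $2^{j-1}$ of $2^j\mathbf e$ at time $4^j$ stays in $D$, and is within $2^j$ of $2^{j+1}\mathbf e$ at time $4^{j+1}$. By self-similarity, the probability that $|X|<2^{-k-1}$ on $[0,4^{-k}]$ is a positive constant. Therefore $q_{1,0}(2^{-k}\mathbf e)\ge c\,c_0^k$. By (16),
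$$\lambda^+\le\log_2(1/c_0)<\lambda_0-1.$$

*A lower bound for $\Lambda_p^+$.* On an interval where $a$ is constant, (8) and the exponent $\lambda_0$ give $P_{t,s}|\cdot|^{\lambda'}\le C|\cdot|^{\lambda'}$ for every $0<\lambda'<\lambda_0$.

Let $t-s\ge R^2$ and $\delta^2=\frac12\min(|t-1|,R^2)$. The window $[t-\delta^2,t]$ meets at most $4N$ intervals of constancy. Use the survival bound on the longest piece, and the preceding inequality on the later pieces. This gives $q_{t,t-\delta^2}(x)\le C(|x|/\delta)^{\lambda'}$.

Now take $0<\mu<\lambda^+$ and $\mu<\lambda<\mu+2/p$, so that $\lambda<\lambda_0$. By (16) and (8),
$$q_{t,s}(x)\le CR^{-\mu}P_{t,t-\delta^2}|\cdot|^\mu(x)\le CR^{-\mu}\Big(1\wedge\frac{|x|}\delta\Big)^\lambda(|x|+\delta)^\mu\le C\Big(\frac{|x|}R\Big)^\lambda\Big(\frac R\delta\Big)^{\lambda-\mu}.$$
Since $p(\lambda-\mu)<2$, the $p$-th power of the last factor has bounded averages over time intervals of length $R^2$. Thus $\Lambda_p^+\ge p\lambda$. Letting $\lambda\uparrow\lambda^++2/p$ finishes the proof. ∎

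## 6. Proof of Theorem B

The coefficients are now constant. If the data are adapted to $w$, the conditional expectation of a solution given $w$ is again a solution. We may therefore assume that $w$ generates the filtration.

**Lemma 7.** *Suppose that $\mathcal G$ is bounded for $W=W_{\theta,\Theta}$ with $T=\infty$.*

(I) *If (5) holds, then (6) holds.*

(II) *If $D=\{x\cdot n>0\}$ and $\theta=\Theta$, then (5) holds.*

*Proof.* In case (I) we vary $\theta$ with $\Theta$ fixed. In case (II) we vary $\theta=\Theta$. By Stein–Weiss interpolation, the parameters for which $\mathcal G$ is bounded form an interval. It contains the claimed nonempty interval, by Proposition 6 and Proposition C.

*The interval is open.* Put $\phi=\log|x|$ in case (I) and $\phi=\log(x\cdot n)$ in case (II). The functions $\phi_j=j\tanh(\phi/j)$ are bounded, and $\rho^{|\alpha|}|D^\alpha\phi_j|\le C_\alpha$ for $|\alpha|\ge1$, uniformly in $j$.

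For a test source $f$, the function $u_j=e^{\delta\phi_j}\mathcal Gf$ lies in $\mathbb X^2_{-1}$. Its data differ from $(e^{\delta\phi_j}f,0,0)$ by at most $C|\delta|\,\|u_j\|_{\mathbb X^2_{-1}}$ in $\mathbb D^0$. For small $|\delta|$, Proposition 2 lets us absorb this error. By Fatou's lemma, $\mathcal G$ is bounded for $e^{p\delta\phi}W$.

It therefore suffices to exclude parameters that lie strictly beyond an endpoint, by less than $1/2$.

Let $\varphi=(1+|x|)^{-N}$ with $N$ large. For $1\le t\le3$ and $\Lambda\prec\Lambda_p$, inequality (8) gives
$$c\,1_{\{|x|\le2\}}\Pi_p(x,3)^{1+\varepsilon}\le\mathbb E\,(P_{t,0}\varphi(x))^p\le C(1\wedge|x|)^\Lambda\varphi(x)^p. \tag{18}$$
The same holds for $P^*$.

*The lower endpoints.* Take $f(t)=1_{[1,2]}(t)P_{t,0}\varphi$. For our parameters $\rho^pW\le|x|^{p+\theta-d}$, so (18) shows that $f\in\mathbb X_1^0$. Also $\mathcal Gf(t)=P_{t,0}\varphi$ for $t\ge2$. Hence
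$$\int_{D\cap B_2}\Pi_p(x,3)^{1+\varepsilon}\rho^{-p}W\,dx<\infty. \tag{19}$$

In case (II), $\Pi_p(x,3)$ is an increasing function of $z=x\cdot n$. So (19) gives $\Pi_p^{1+\varepsilon}\le Cz^{d-1+p-\Theta}$ for small $z$. Thus $\beta_p(\kappa)\ge d-1+p-\Theta$, a contradiction.

In case (I), we have $\rho^{-p}W\ge|x|^{\theta-d-p}$ and $\theta<p$. Extend $\Pi_p$ by zero outside $D$. By (19), the mean of $\Pi_p(\cdot,3)$ over $B_r$ is at most $Cr^{(p-\theta)/(1+\varepsilon)}$ for every $r>0$. For $|x|\le1$, Jensen's inequality and independence of increments give
$$\Pi_p(x,4)\le\mathbb E\,\mathbb E'\,\Pi_p(x+Z_{|x|^2},3)\le C|x|^{(p-\theta)/(1+\varepsilon)}.$$
Thus $\Lambda_p\ge p-\theta$, a contradiction.

*The upper endpoints $p(d-1+\Lambda_1)$ in (I) and $d-1+p$ in (II).* Let $\psi$ be the first Dirichlet eigenfunction of $-a^{ij}D_{ij}$ on $D\cap\{|a^{-1/2}x|<1\}$, extended by zero, with eigenvalue $E$. By domain monotonicity, $\mathbb EP^*_{t,s}\psi\ge e^{-E(t-s)}\psi$.

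Separation of variables gives $\psi\le C|x|^{\Lambda_1}$, with the reverse bound near $0$ on interior subcones. In case (II), $\psi\asymp x\cdot n$ near $0$. For our parameters it follows that $\rho W^{-1/p}\psi\in L_{p'}(D)$.

Take $f=1_{[0,1]}(t)f_0(x)$ with deterministic $f_0\ge0$. Then
$$c\,(f_0,\psi)\le\int_1^2\mathbb E\,(\mathcal Gf(t),\psi)\,dt\le C\|\rho W^{1/p}f_0\|_{L_p}.$$
By duality, $\rho^{-1}W^{-1/p}\psi\in L_{p'}(D)$. This forces $\theta<p(d-1+\Lambda_1)$ in case (I), and $\Theta<d-1+p$ in case (II). Both are contradictions.

*The upper endpoint $p(d+1)-2+\Lambda_p$ in (I).* Fix $y\in D$ with $|y|\le1/2$. Let $G_s$ be the density defined by $(G_s,\zeta)=P^*_{s,0}\zeta(y)$, and take
$$f(s)=|y|^{-2}1_{[|y|^2,\,2|y|^2]}(s)\,G_s.$$
The Gaussian bound on $G_s$ gives $\|f\|^p_{\mathbb X_1^0}\le C|y|^{\theta+2-p(d+1)}$. Also $\mathcal Gf(t)=G_t$ for $t\ge1$.

Put $\psi(x)=(\mathbb E(P^*_{1,0}\varphi(x))^p)^{1/p}$. Since $\theta<p(d+1)+\Lambda_p$, estimate (18) shows that $\rho W^{-1/p}\psi\in L_{p'}(D)$. The conditional Minkowski inequality gives
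$$\mathbb E\,(P^*_{t+1,0}\varphi(y))^p\le\mathbb E\,(G_t,\psi)^p.$$
Integrate over $t\in[1,2]$, and use (18) and the boundedness of $\mathcal G$:
$$\Pi_p(y,3)^{1+\varepsilon}\le C|y|^{\theta+2-p(d+1)}.$$
Thus $\theta\le p(d+1)-2+\Lambda_p$, a contradiction. ∎

**Completion of the proof.** By Lemma 1(a) and (b), well-posedness does not depend on $\gamma$, so we take $\gamma=0$. By Brownian scaling it holds for every finite $T$ with the same constant. In particular, the following two statements hold uniformly in $T$.

- **(E)** Each test source $f$ has a solution, with data $(f,0,0)$, satisfying $\|u\|_{\mathbb X^0_{-1}}\le C\|f\|_{\mathbb X^0_1}$.
- **(A)** Each solution $u\in\mathbb X^2_{-1}$ with data $F=(f,g,0)$ satisfies $\|u\|_{\mathbb X^0_{-1}}\le C\|F\|_{\mathbb D^0}$.

*Claim.* Suppose (E) and (A) hold, and $(\theta,\Theta)$ is comparable in the componentwise order with a pair $(\theta_0,\Theta_0)$ satisfying (5) and (6). Then $\mathcal G$ is bounded for $W_{\theta,\Theta}$ with $T=\infty$.

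To prove this, put $W'=(1+|x|)^{\theta-\theta_0}W_{\theta_0,\Theta_0}$. By Propositions 2 and 6, the equation is well posed for $W'$ on finite intervals.

- If $(\theta,\Theta)\le(\theta_0,\Theta_0)$, then $W'\le W_{\theta,\Theta}$. Uniqueness for $W'$ shows that the solution in (E) is $\mathcal Gf$.
- If $(\theta,\Theta)\ge(\theta_0,\Theta_0)$, then $W_{\theta,\Theta}\le W'$. So $\mathcal Gf$ belongs to $\mathbb X^2_{-1}$ for $W_{\theta,\Theta}$, and (A) applies to it.

In both cases the bound holds for test sources, uniformly in $T$. Monotone convergence proves the claim.

*Blow-up at the boundary.* Choose $n_j\in\mathcal N$ converging to a unit vector $n$ with $|\sigma^\top n|^2=2\kappa\,an\cdot n$. Let $\xi_j$ be corresponding boundary points with $|\xi_j|=1$. There is an interior tangent ball at $\xi_j$, and $D$ is convex or $C^1$.

Hence, if $t_j\to\infty$ fast enough, the sets $D_j=t_j(D-\xi_j)$ eventually contain each compact subset of $H=\{x\cdot n>0\}$. Their distance functions converge to $x\cdot n$ locally uniformly in $H$. The rescaled and normalized weights converge in the same way to $(x\cdot n)^{\Theta-d}$.

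Properties (E) and (A) hold on every $D_j$ with the same constant. Property (E) passes to $H$ by local weak compactness and lower semicontinuity. Property (A) passes to compactly supported solutions on $H$ by convergence of the weights, and then to all solutions by Lemma 1(c).

On $H$, the pair $(\Theta,\Theta)$ is comparable with a diagonal pair satisfying (5) and (6), by Proposition C(3). The claim and Lemma 7(II) give (5).

On $D$, the pair $(\theta,\Theta)$ is now comparable with $(\theta_0,\Theta)$ for any $\theta_0$ in the nonempty interval (6). The claim and Lemma 7(I) give (6). ∎

## References

1. K.-H. Kim, K. Lee, J. Seo, *Sobolev space theory and Hölder estimates for the stochastic partial differential equations on conic and polygonal domains*, arXiv:2103.15372.
2. K.-H. Kim, K. Lee, J. Seo, *A refined Green's function estimate of the time measurable parabolic operators with conic domains*, arXiv:2002.07975.
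3. V. Kozlov, A. Nazarov, *The Dirichlet problem for non-divergence parabolic equations with discontinuous in time coefficients in a wedge*, arXiv:1112.3031.
4. P. A. Cioica-Licht, E. Lorist, P. T. Werner, *$H^\infty$-calculus for the Dirichlet Laplacian on conical domains*, arXiv:2509.09519.
5. J. Seo, *Sobolev space theory for Poisson's and the heat equations in non-smooth domains via superharmonic functions and Hardy's inequality*, arXiv:2304.10451.
6. N. V. Krylov, S. V. Lototsky, *A Sobolev space theory of SPDEs with constant coefficients in a half space*, SIAM J. Math. Anal. 31 (1999), 19–33.
7. K.-H. Kim, *On stochastic partial differential equations with variable coefficients in $C^1$ domains*, Stochastic Process. Appl. 112 (2004), 261–283.
8. K.-H. Kim, *A weighted Sobolev space theory of parabolic stochastic PDEs on non-smooth domains*, arXiv:1109.4727.
9. N. V. Krylov, *Brownian trajectory is a regular lateral boundary for the heat equation*, SIAM J. Math. Anal. 34 (2003).
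10. S. Ledger, *Sharp regularity near an absorbing boundary for solutions to second order SPDEs in a half-line with constant coefficients*, arXiv:1303.6894.
11. K.-H. Kim, J. Ryu, *The Neumann problem for stochastic partial differential equations*, arXiv:2610.24493.
12. N. V. Krylov, *An analytic approach to SPDEs*, in Stochastic Partial Differential Equations: Six Perspectives, AMS, 1999.
13. E. Nelson, *The free Markoff field*, J. Funct. Anal. 12 (1973).
14. R. D. DeBlassie, *Exit times from cones in $\mathbb R^n$ of Brownian motion*, Probab. Theory Related Fields 74 (1987).
15. B. Mallein, P. Miłoś, *Brownian motion and random walk above quenched random wall*, arXiv:1507.08578.
16. M. Gerencsér, *Boundary regularity of stochastic PDEs*, arXiv:1705.05364.
17. H. Triebel, *Theory of Function Spaces II*, Birkhäuser, 1992.
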